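\documentclass{amsart}
\usepackage{amssymb, enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\cube}{cube}
\DeclareMathOperator{\com}{Com}

\begin{document}

\title{A Short Proof that Supernilpotent Taylor Algebras are Nilpotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Moorhead's theorem that an $n$-step supernilpotent congruence of a Taylor algebra is $n$-step nilpotent. The proof uses the ordinary centralizer, a cancellation lemma, and one substitution into the Taylor identities. It needs neither higher dimensional congruences nor the hypercommutator. As a supplement, we use the result to give a short proof that the hypercommutator and the term condition commutator of a Taylor algebra agree on constant tuples, and we recover the inequalities for nested higher commutators.
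\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article concerns two ways of measuring how far a general algebra is from being abelian. Nilpotence asks that an iterated binary commutator vanish, while supernilpotence asks that a single commutator of high arity vanish. Moorhead \cite{moorhead} proved that the second condition implies the first in the presence of a Taylor term \cite{taylor}. Our purpose is to prove this directly, for all congruences of all Taylor algebras and with the same bound on the nilpotence class.

Higher commutators were introduced by Bulatov \cite{bulatov}. For Mal'cev algebras, Aichinger and Mudrinski \cite{aichmud} showed that a nested commutator lies below the commutator obtained by erasing the inner brackets, and so supernilpotence implies nilpotence. For modular varieties the implication can be extracted from the work of Wires \cite{wires}. Kearnes and Szendrei \cite{finite} proved it for finite algebras, and Djurdjev and Mudrinski \cite{zero} proved it for algebras with an absorbing zero. Some hypothesis is needed, since Moore and Moorhead \cite{mooremoorhead} constructed supernilpotent algebras that are not even solvable.

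The only earlier proof for Taylor algebras that we know of is the one in \cite{moorhead}. The obstacle it overcomes is that the cubes appearing in the term condition cannot be glued along common faces. Moorhead closes them under gluing, uses the resulting relation to define a \emph{hypercommutator}, and establishes two statements:
\begin{enumerate}[leftmargin=2cm]
\item[H=TC:] in a Taylor algebra, $[\theta,\dots,\theta]_H=[\theta,\dots,\theta]_{TC}$;
\item[HHC8:] in every algebra, a nested hypercommutator lies below the one obtained by erasing the inner brackets.
\end{enumerate}
His proof of H=TC is an induction over directional transitive closures. Each step has two stages, one using a tree of \emph{rotations} of cubes and the other a tree of \emph{companions}.

We avoid gluing altogether. Write $\theta^{[n]}$ for the $n$-ary term condition commutator $[\theta,\dots,\theta]_{TC}$. Instead of describing the pairs in $\theta^{[n]}$, we bound it from above by the centralizer of $\theta$ modulo $\theta^{[n+1]}$, which is transitive by its definition. Membership in the centralizer is a statement about two polynomials. One substitution into a Taylor identity makes these polynomials agree on the whole diagonal, and this deals with all vertices of a cube at once, whatever its dimension. A cancellation lemma then removes the Taylor term.

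Several ingredients have precedents. The substitution in Lemma \ref{lem:twins} is Moorhead's rotation, applied to polynomials instead of cubes, and he traces the idea to Kearnes and Szendrei \cite[Lemma 4.4]{twocomm}. The inductive step of Lemma \ref{lem:cancel} is a relative of his companions. Twin polynomials, and the device of composing polynomials with varying parameters to violate a higher term condition, are used for finite algebras in \cite{finite}. The description of the centralizer by polynomials is classical (cf.\ \cite{fm}). Our contribution is the cancellation lemma for polynomially closed sets of pairs, together with the centralizer argument that it makes possible.

Section \ref{sec:basic} contains the definitions. Section \ref{sec:main} contains the entire proof of the theorem, which consists of two lemmas and a proposition. Section \ref{sec:hyper} is a supplement that is not needed for the theorem. There we reverse the logical order of \cite{moorhead} and derive H=TC from Section \ref{sec:main}, and we obtain HHC8 from a known argument in the theory of nilspaces. No cited result is used in any proof.

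\section{Basic Concepts}\label{sec:basic}

\subsection{Notation}

We identify $n$ with $\{0,\dots,n-1\}$. Tuples are written $\bar a$, and both relations and polynomial operations are applied to tuples coordinatewise.

Let $t$ be a $k$-ary term and let $e\in k$. We write $t_e(x,\bar z)$ for the result of putting $x$ in position $e$ of $t$ and the $k-1$ entries of $\bar z$, in order, in the other positions. We call $t$ a \textbf{Taylor term} of an algebra $\A$, and $\A$ a \textbf{Taylor algebra}, if $\A$ satisfies $t(x,\dots,x)\approx x$ and, for each $e\in k$, an identity
\begin{equation}\label{eq:taylor}
t_e(x,\phi_e(x,y))\approx t_e(y,\psi_e(x,y)),
\end{equation}
where $\phi_e(x,y),\psi_e(x,y)\in\{x,y\}^{k-1}$. We can pass from $a=t(a,\dots,a)$ to $b=t(b,\dots,b)$ by changing one argument at a time. Hence, for every $\delta\in\Con(\A)$,
\begin{equation}\label{eq:chain}
t_e(a,\bar d)\mathrel\delta t_e(b,\bar d)\text{ for all $e\in k$ and $\bar d\in\{a,b\}^{k-1}$}
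\quad\Longrightarrow\quad a\mathrel\delta b.
\end{equation}

\subsection{Cubes}

Let $\A$ be any algebra and let $n\geq1$. An \textbf{$n$-cube} is an element $\gamma\in A^{2^n}$. Its \textbf{label} at the vertex $f\in2^n$ is $\gamma_f$, and $\one$ denotes the vertex $(1,\dots,1)$. We write $\gamma=\pair uv_i$ if $u$ and $v$ are the faces of $\gamma$ on which $f_i=0$ and $f_i=1$, respectively. The subscript is dropped when $i$ is the last coordinate. The \textbf{lines} of $\gamma=\pair uv$ are the pairs $\pair{u_f}{v_f}$ for $f\in2^{n-1}$. The line at $f=\one$ is the \textbf{pivot line} and the others are the \textbf{supporting lines}.

Let $\cube_i(a,b)$ be the cube labeled $a$ where $f_i=0$ and $b$ where $f_i=1$. For congruences $\theta_0,\dots,\theta_{n-1}$, let $M(\theta_0,\dots,\theta_{n-1})$ be the subalgebra of $\A^{2^n}$ generated by all $\cube_i(a,b)$ with $i\in n$ and $a\mathrel{\theta_i}b$. It contains the constant cubes, so it is closed under polynomials. When every $\theta_i$ is the same congruence $\theta$, we call it $M_n$. Thus $M_1=\theta$. The following properties are checked on generators.
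\begin{enumerate}[label=(M\arabic*)]
\item If $\pair uv_i\in M_n$, then $\pair uu_i,\pair vu_i\in M_n$.
\item The labels of a member of $M_n$ lie in one $\theta$-class, and each face of a member of $M_{n+1}$ belongs to $M_n$.
\item If $\gamma\in M_n$ and $i\in n+1$, then $\pair\gamma\gamma_i\in M_{n+1}$. Consequently,
\[
\pair{s(\bar\gamma,\bar c)}{s(\bar\gamma,\bar d)}_i\in M_{n+1}
\]
whenever $s$ is a polynomial, $\bar\gamma$ is a tuple from $M_n$, and $\bar c\mathrel\theta\bar d$.
\end{enumerate}

\subsection{Centrality Conditions}

\begin{defn}
Let $\delta\in\Con(\A)$. A set of $n$-cubes has \textbf{$\delta$-centrality} if every member whose supporting lines are in $\delta$ also has its pivot line in $\delta$. The \textbf{term condition commutator} $[\theta_0,\dots,\theta_{n-1}]_{TC}$ is the least $\delta$ for which $M(\theta_0,\dots,\theta_{n-1})$ has $\delta$-centrality. When every $\theta_i$ is $\theta$, we denote it by $\theta^{[n]}$.
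\end{defn}

The least $\delta$ exists because the condition is preserved by intersections of congruences. Centrality passes to subsets, so the commutator is monotone in each argument. Applying (M2) to the face $f_0=1$ shows that
$\theta=\theta^{[1]}\geq\theta^{[2]}\geq\cdots$.

\begin{defn}
Polynomials $p,q$ are \textbf{$\theta$-twins} if $p(\bar x)=s(\bar x,\bar c)$ and $q(\bar x)=s(\bar x,\bar d)$ for some polynomial $s$ and some tuples $\bar c\mathrel\theta\bar d$.
\end{defn}

The twin relation is reflexive and symmetric, and it is preserved when the same polynomials are substituted for the variables of $p$ and $q$. Moreover, if $p_j,q_j$ are twins for $j\in r$ and $g$ is a polynomial, then $g(p_0,\dots,p_{r-1})$ and $g(q_0,\dots,q_{r-1})$ are twins, as one sees by concatenating the parameter tuples.

Let $\beta\in\Con(\A)$. The members of $M(\theta,\beta)$ are the squares with supporting line $\pair{p(\bar a)}{p(\bar b)}$ and pivot line $\pair{q(\bar a)}{q(\bar b)}$, where $p,q$ are $\theta$-twins and $\bar a\mathrel\beta\bar b$. The members of $M(\beta,\theta)$ are their transposes. So $\delta$-centrality of $M(\theta,\beta)$ and of $M(\beta,\theta)$ mean, respectively, that the following implications hold for all such $p,q,\bar a,\bar b$:
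\begin{align}
p(\bar a)\mathrel\delta p(\bar b)&\ \Longrightarrow\ q(\bar a)\mathrel\delta q(\bar b),\tag{L}\label{L}\\
p(\bar a)\mathrel\delta q(\bar a)&\ \Longrightarrow\ p(\bar b)\mathrel\delta q(\bar b).\tag{R}\label{R}
\end{align}

\subsection{Nilpotence and Supernilpotence}

Put $(\theta]_0=[\theta)_0=\theta$ and
\[
(\theta]_{n+1}=\big[\theta,(\theta]_n\big]_{TC},\qquad
[\theta)_{n+1}=\big[[\theta)_n,\theta\big]_{TC}.
\]
We call $\theta$ \textbf{$n$-step (left) nilpotent} if $(\theta]_n=0$, \textbf{$n$-step right nilpotent} if $[\theta)_n=0$, and \textbf{$n$-step supernilpotent} if $\theta^{[n+1]}=0$. An algebra has one of these properties when its full congruence does.

\section{Nested binary commutators}\label{sec:main}

In this section $\A$ has a $k$-ary Taylor term $t$. We fix $\theta\in\Con(\A)$ and $n\geq1$, put $\delta=\theta^{[n+1]}$, and write $\equiv$ for congruence modulo $\delta$. Twins are always $\theta$-twins.

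\subsection{Cancellation and Twins}

\begin{defn}
A pair $\pair ab\in\theta$ is \textbf{$\delta$-collapsible} if for every $e\in k$ there is $\bar c\in(a/\theta)^{k-1}$ such that $t_e(a,\bar c)\mathrel\delta t_e(b,\bar c)$.
\end{defn}

\begin{lem}[Cancellation]\label{lem:cancel}
If a set $T$ of $\delta$-collapsible pairs is closed under unary polynomials, then $T\subseteq\delta$.
\end{lem}

\begin{proof}
Suppose not. We show that for every $j\geq1$ some $\gamma\in M_j$ has its supporting lines in $\delta$ and its pivot line in $T\setminus\delta$. For $j=n+1$ this contradicts $\delta$-centrality.

For $j=1$, take any pair in $T\setminus\delta$. Now let $\gamma\in M_j$ be as described, with pivot line $\pair ab$. By \eqref{eq:chain} there are $e\in k$ and $\bar d\in\{a,b\}^{k-1}$ with $t_e(a,\bar d)\not\equiv t_e(b,\bar d)$. For this $e$, choose $\bar c\in(a/\theta)^{k-1}$ with $t_e(a,\bar c)\equiv t_e(b,\bar c)$. Since $\bar c\mathrel\theta\bar d$, property (M3) gives
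\[
\pair{t_e(\gamma,\bar c)}{t_e(\gamma,\bar d)}_0\in M_{j+1}.
\]
The supporting lines of this cube are $\pair{t_e(a,\bar c)}{t_e(b,\bar c)}$ and polynomial images of supporting lines of $\gamma$, so they are in $\delta$. Its pivot line is $\pair{t_e(a,\bar d)}{t_e(b,\bar d)}\in T\setminus\delta$.
\end{proof}

The next lemma is the only place in this section where the identities \eqref{eq:taylor} are used.

\begin{lem}\label{lem:twins}
Let $\bar a\mathrel\theta\bar b$, and suppose that
\begin{equation}\tag{$*$}\label{star}
P(\bar b,\bar a)\equiv Q(\bar b,\bar a)\text{ for all twins $P,Q$ with $P(\bar z,\bar z)=Q(\bar z,\bar z)$ for every $\bar z$.}
\end{equation}
Then \eqref{L} and \eqref{R} hold for $\bar a,\bar b$ and all twins $p,q$.
\end{lem}

\begin{proof}
Given twins $p,q$ and $e\in k$, set
\begin{align*}
P(\bar x,\bar z)&=t_e\big(p(\bar x),\phi_e(p(\bar z),q(\bar z))\big),\\
Q(\bar x,\bar z)&=t_e\big(q(\bar x),\psi_e(p(\bar z),q(\bar z))\big).
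\end{align*}
Corresponding arguments of $t_e$ are twins, so $P$ and $Q$ are twins. They agree when $\bar x=\bar z$, by \eqref{eq:taylor}. Writing $\bar c=\psi_e(p(\bar a),q(\bar a))$, we get from \eqref{star} that
\begin{equation}\label{eq:key}
t_e\big(p(\bar b),\phi_e(p(\bar a),q(\bar a))\big)\equiv t_e(q(\bar b),\bar c).
\end{equation}
The elements $p(\bar a),p(\bar b),q(\bar a),q(\bar b)$ lie in one $\theta$-class, and $e$ was arbitrary. This has two consequences.
\begin{enumerate}
\item If $p(\bar a)\equiv p(\bar b)$, then by \eqref{eq:taylor} the left side of \eqref{eq:key} is congruent to $t_e(q(\bar a),\bar c)$. So $\pair{q(\bar a)}{q(\bar b)}$ is $\delta$-collapsible.
\item If $p(\bar a)\equiv q(\bar a)$, then $\phi_e(p(\bar a),q(\bar a))\equiv\bar c$, and the left side of \eqref{eq:key} is congruent to $t_e(p(\bar b),\bar c)$. So $\pair{p(\bar b)}{q(\bar b)}$ is $\delta$-collapsible.
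\end{enumerate}
Thus the sets
\begin{align*}
T_L&=\{\pair{q(\bar a)}{q(\bar b)}: p,q\text{ are twins and }p(\bar a)\equiv p(\bar b)\},\\
T_R&=\{\pair{p(\bar b)}{q(\bar b)}: p,q\text{ are twins and }p(\bar a)\equiv q(\bar a)\}
\end{align*}
consist of $\delta$-collapsible pairs. Each is closed under every unary polynomial $g$, because $p,q$ may be replaced by $g\circ p,g\circ q$. By Lemma \ref{lem:cancel}, both are contained in $\delta$.
\end{proof}

\subsection{Proof of the Theorem}

\begin{prop}\label{prop:central}
Both $M(\theta,\theta^{[n]})$ and $M(\theta^{[n]},\theta)$ have $\theta^{[n+1]}$-centrality.
\end{prop}

\begin{proof}
Consider the centralizer
\[
\zeta=\{\pair ab\in\theta:\ p(a)\equiv q(a)\iff p(b)\equiv q(b)\text{ for all unary twins }p,q\}.
\]
It is an equivalence relation closed under unary polynomials, hence a congruence. If $\bar a\mathrel\zeta\bar b$, then changing one coordinate at a time shows that \eqref{R} holds for all twins. Applying this to the twins $P(\bar x,\bar a)$ and $Q(\bar x,\bar a)$ gives \eqref{star}, and so Lemma \ref{lem:twins} gives \eqref{L}. Therefore $M(\theta,\zeta)$ and $M(\zeta,\theta)$ have $\delta$-centrality.

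It remains to prove that $\theta^{[n]}\leq\zeta$, and for this we show that $M_n$ has $\zeta$-centrality. Let $\gamma=\pair uv\in M_n$ have its supporting lines in $\zeta$, and let $\pair ab$ be its pivot line. We verify \eqref{star} for $a,b$. Let $P,Q$ be binary twins with $P(z,z)=Q(z,z)$ for all $z$, and put $\eta=\pair uu$. By (M1) and (M3),
\[
\pair{P(\gamma,\eta)}{Q(\gamma,\eta)}\in M_{n+1}.
\]
The supporting lines of this cube are of two kinds:
\begin{enumerate}
\item the pairs $\pair{P(u_f,u_f)}{Q(u_f,u_f)}$ for $f\in2^{n-1}$, which are constant;
\item the pairs $\pair{P(v_f,u_f)}{Q(v_f,u_f)}$ for $f\neq\one$, which are in $\delta$ because the twins $P(x,u_f)$ and $Q(x,u_f)$ agree at $u_f$ and $u_f\mathrel\zeta v_f$.
\end{enumerate}
Hence its pivot line $\pair{P(b,a)}{Q(b,a)}$ is in $\delta$, which proves \eqref{star}. By Lemma \ref{lem:twins}, $p(a)\equiv q(a)$ implies $p(b)\equiv q(b)$ for all unary twins $p,q$. The same argument applied to $\pair vu$ gives the converse implication. So $\pair ab\in\zeta$.
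\end{proof}

\begin{thm}[Moorhead]\label{thm:main}
Let $\theta$ be a congruence of a Taylor algebra. For every $n\geq0$,
\[
(\theta]_n\leq[\underbrace{\theta,\dots,\theta}_{n+1}]_{TC}
\qquad\text{and}\qquad
[\theta)_n\leq[\underbrace{\theta,\dots,\theta}_{n+1}]_{TC}.
\]
In particular, an $n$-step supernilpotent Taylor algebra is $n$-step left and right nilpotent.
\end{thm}

\begin{proof}
The case $n=0$ is trivial. For $n\geq1$, induction, monotonicity, and Proposition \ref{prop:central} give
\[
(\theta]_n=\big[\theta,(\theta]_{n-1}\big]_{TC}\leq[\theta,\theta^{[n]}]_{TC}\leq\theta^{[n+1]},
\]
and likewise $[\theta)_n\leq[\theta^{[n]},\theta]_{TC}\leq\theta^{[n+1]}$.
\end{proof}

\section{The hypercommutator}\label{sec:hyper}

The proof of the main theorem is complete. We now recover the intermediate results through which it was originally obtained, starting with the definitions from \cite{moorhead}.

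\begin{defn}
An \textbf{$n$-dimensional tolerance} of $\A$ is a subalgebra $R\leq\A^{2^n}$ such that $\pair uv_i\in R$ implies $\pair uu_i,\pair vu_i\in R$, for each $i\in n$. We refer to these operations as duplicating and swapping faces. If moreover $\pair uv_i,\pair vw_i\in R$ always implies $\pair uw_i\in R$, then $R$ is an \textbf{$n$-dimensional congruence}. Let $\Delta(\theta_0,\dots,\theta_{n-1})$ be the least $n$-dimensional congruence containing $M(\theta_0,\dots,\theta_{n-1})$. The \textbf{hypercommutator} $[\theta_0,\dots,\theta_{n-1}]_H$ is the least $\delta$ for which $\Delta(\theta_0,\dots,\theta_{n-1})$ has $\delta$-centrality.
\end{defn}

Since $M\subseteq\Delta$, the term condition commutator lies below the hypercommutator.

\subsection{Proof of H=TC}

Let $\A$ have a $k$-ary Taylor term $t$, and let $\theta\in\Con(\A)$ and $n\geq2$. In this subsection $\delta=\theta^{[n]}$, the symbol $\equiv$ denotes congruence modulo $\delta$, and $\Delta_n=\Delta(\theta,\dots,\theta)$. Proposition \ref{prop:central} lets us drop the closure hypothesis from Lemma \ref{lem:cancel}.

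\begin{lem}\label{lem:strong}
Every $\delta$-collapsible pair belongs to $\delta$.
\end{lem}

\begin{proof}
Let $\pair ab$ be $\delta$-collapsible, so that $\pair ab\in\theta^{[1]}$. Suppose $\pair ab\in\theta^{[j]}$ with $j<n$. For each $e\in k$ there is $\bar c\in(a/\theta)^{k-1}$ with $\pair{t_e(a,\bar c)}{t_e(b,\bar c)}\in\delta\leq\theta^{[j+1]}$. Since $M(\theta,\theta^{[j]})$ has $\theta^{[j+1]}$-centrality, $\pair{t_e(a,\bar d)}{t_e(b,\bar d)}\in\theta^{[j+1]}$ for every $\bar d\in\{a,b\}^{k-1}$. By \eqref{eq:chain}, $\pair ab\in\theta^{[j+1]}$. Induction gives $\pair ab\in\theta^{[n]}$.
\end{proof}

Write $\gamma\sim\gamma'$ if $\gamma_f\equiv\gamma'_f$ for all $f\neq\one$. Call a set $R$ of $n$-cubes \textbf{rigid} if $\gamma\sim\gamma'$ implies $\gamma\equiv\gamma'$ for $\gamma,\gamma'\in R$. (For $R=M_n$ this is known as the two term condition.) A rigid tolerance has $\delta$-centrality, as one sees by comparing $\pair uv$ with $\pair uu$.

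The cubes whose labels lie in one $\theta$-class form an $n$-dimensional congruence, which therefore contains $\Delta_n$. So if $\gamma\sim\gamma'$ are in $\Delta_n$, all their labels lie in one $\theta$-class $C$. For any tuple $\bar\mu$ of cubes we have $t_e(\gamma,\bar\mu)\sim t_e(\gamma',\bar\mu)$, and Lemma \ref{lem:strong}, applied at the vertex $\one$, gives the following rule.
\begin{enumerate}
\item[(C)] If for each $e\in k$ there is a tuple $\bar\mu$ of cubes with labels in $C$ such that $t_e(\gamma,\bar\mu)\equiv t_e(\gamma',\bar\mu)$, then $\gamma\equiv\gamma'$.
\end{enumerate}
We will use tuples $\bar\mu=\pair{\phi_e(v,w)}{\psi_e(v,w)}_i$, formed entry by entry. Each entry is one of $\pair vv_i$, $\pair vw_i$, $\pair wv_i$, $\pair ww_i$, so it belongs to any tolerance containing $\pair vw_i$.

\begin{lem}\label{lem:rigid}
$M_n$ is rigid.
\end{lem}

\begin{proof}
For $j\in n$, call $\pair uv$ \emph{$j$-flat} if $u_f\equiv v_f$ whenever $f_i=0$ for some $i\in j$. We show by downward induction on $j$ that $\gamma\equiv\gamma'$ whenever $\gamma\sim\gamma'$ are in $M_n$ and $\gamma$ is $j$-flat. The case $j=0$ is the lemma.

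If $j=n-1$, the supporting lines of both cubes are in $\delta$, and hence so are their pivot lines. The first entries of the two pivot lines are congruent, so the second entries are as well.

Let $j<n-1$ and $\gamma=\pair uv$. Obtain $\pair{u^*}{v^*}\in M_n$ from $\gamma$ by duplicating the face $f_j=0$. For $e\in k$, put $\bar\mu=\pair{\phi_e(u^*,v^*)}{\psi_e(u^*,v^*)}$. The cube $t_e(\gamma,\bar\mu)\in M_n$ is a rotation in the sense of \cite{moorhead}, and its line at $f$ is
\[
\pair{t_e(u_f,\phi_e(u^*_f,v^*_f))}{t_e(v_f,\psi_e(u^*_f,v^*_f))}.
\]
If $f_j=0$, then $u^*_f=u_f$ and $v^*_f=v_f$, so this line is constant by \eqref{eq:taylor}. If $f_i=0$ for some $i\in j$, then $u_f\equiv v_f$ and $u^*_f\equiv v^*_f$, so it is in $\delta$. Thus $t_e(\gamma,\bar\mu)$ is $(j+1)$-flat. By induction $t_e(\gamma,\bar\mu)\equiv t_e(\gamma',\bar\mu)$, and (C) applies.
\end{proof}

\begin{lem}\label{lem:glue}
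Let $R\subseteq\Delta_n$ be a rigid $n$-dimensional tolerance and let $i\in n$. Then
\[
R'=\{\pair uw_i:\ \pair uv_i,\pair vw_i\in R\text{ for some }v\}
\]
is a rigid $n$-dimensional tolerance, and $R\subseteq R'\subseteq\Delta_n$.
\end{lem}

\begin{proof}
It is immediate that $R'$ is a subalgebra between $R$ and $\Delta_n$ that is closed under duplicating and swapping faces in direction $i$. In any other direction these operations can be performed on $u,v,w$ simultaneously. So $R'$ is a tolerance.

Let $\gamma=\pair uw_i\in R'$, with $v$ as above. For $e\in k$, put $\bar\mu=\pair{\phi_e(v,w)}{\psi_e(v,w)}_i$, a tuple from $R$. By \eqref{eq:taylor},
\[
t_e(\gamma,\bar\mu)=\pair{t_e(u,\phi_e(v,w))}{t_e(v,\phi_e(v,w))}_i.
\]
This cube is in $R$, since it is a value of $t_e$ at $\pair uv_i$ and copies of $\pair vv_i$ and $\pair ww_i$.

Suppose first that $\gamma\sim\gamma'\in R$. Then $t_e(\gamma,\bar\mu)$ and $t_e(\gamma',\bar\mu)$ are both in $R$, so they are congruent, and (C) gives $\gamma\equiv\gamma'$. This settles the case of one cube in $R'$ and one in $R$. If $\gamma\sim\gamma'\in R'$, that case applies to $t_e(\gamma',\bar\mu)\in R'$ and $t_e(\gamma,\bar\mu)\in R$, and (C) again gives $\gamma\equiv\gamma'$.
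\end{proof}

\begin{thm}[H=TC; Moorhead]\label{thm:HTC}
If $\theta$ is a congruence of a Taylor algebra, then $[\theta,\dots,\theta]_H=[\theta,\dots,\theta]_{TC}$ in every arity $n\geq2$.
\end{thm}

\begin{proof}
Start from the rigid tolerance $M_n$ and apply Lemma \ref{lem:glue} repeatedly, cycling through the directions. The union of the resulting chain is a rigid $n$-dimensional congruence between $M_n$ and $\Delta_n$, so it equals $\Delta_n$. Hence $\Delta_n$ has $\theta^{[n]}$-centrality.
\end{proof}

\subsection{Proof of HHC8}

Let $\com_n(a,b)$ be the $n$-cube labeled $b$ at $\one$ and $a$ elsewhere. The next lemma yields Moorhead's relational description of the hypercommutator. Its proof is the ``universal replacement'' argument from the theory of nilspaces; see \cite[Proposition 6.3]{gmv}, which follows \cite{acs} and \cite{hostkra}.

\begin{lem}\label{lem:replace}
Let $R$ be an $n$-dimensional congruence of an algebra $\B$ that contains all constant cubes. Then $\alpha=\{\pair ab:\com_n(a,b)\in R\}$ is the least congruence of $\B$ for which $R$ has $\alpha$-centrality.
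\end{lem}

\begin{proof}
Let $\gamma\in R$ with $\gamma_\one=a$, and let $\gamma[b]$ result from changing this label to $b$. We first show that
\begin{equation}\label{eq:replace}
\gamma[b]\in R\iff\pair ab\in\alpha.
\end{equation}
For a map $h:3\to2$, define $G\in B^{3^n}$ by $G_x=\gamma_{h\circ x}$, except that $G_{(2,\dots,2)}=b$. For $g\in2^n\setminus\{\one\}$, the cell $f\mapsto G_{g+f}$ arises from $\gamma$ by duplicating and swapping faces, so it is in $R$. If the last cell $f\mapsto G_{\one+f}$ is also in $R$, then gluing cells in one direction after another puts the outer cube $f\mapsto G_{2f}$ in $R$. For $h=(0,1,1)$, the last cell is $\com_n(a,b)$ and the outer cube is $\gamma[b]$. For $h=(1,0,1)$, their roles are exchanged. This proves \eqref{eq:replace}.

The relation $\alpha$ is clearly reflexive and compatible. If $\pair ab\in\alpha$, then \eqref{eq:replace} applied to $\com_n(a,b)$ says that $\pair ac\in\alpha\iff\pair bc\in\alpha$ for all $c$. So $\alpha$ is a congruence. By \eqref{eq:replace} and swapping faces, any label of a member of $R$ may be replaced by an $\alpha$-related one. If $\pair uv\in R$ has its supporting lines in $\alpha$, replace $v_f$ by $u_f$ for each $f\neq\one$. This gives $\pair uu[v_\one]\in R$, whence $\pair{u_\one}{v_\one}\in\alpha$ by \eqref{eq:replace}. So $R$ has $\alpha$-centrality. Finally, $\alpha$ is least because $\com_n(a,b)$ has constant supporting lines and pivot line $\pair ab$.
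\end{proof}

\begin{thm}[HHC8; Moorhead]\label{thm:HHC8}
Let $\A$ be any algebra, let $m\geq1$ and $n\geq2$, and let $\theta_0,\dots,\theta_{m+n-1}\in\Con(\A)$. Then
\[
[\theta_0,\dots,\theta_{m-1},[\theta_m,\dots,\theta_{m+n-1}]_H]_H\leq[\theta_0,\dots,\theta_{m+n-1}]_H.
\]
\end{thm}

\begin{proof}
Put $\beta=[\theta_m,\dots,\theta_{m+n-1}]_H$ and $\Delta=\Delta(\theta_0,\dots,\theta_{m+n-1})$. View an $(m+n)$-cube as an $n$-cube in its last $n$ coordinates, labeled by $m$-cubes. By duplicating faces, an $m$-cube $u$ occurs as a label in $\Delta$ exactly when the constant $n$-cube with label $u$ is in $\Delta$. These $u$ form an algebra $\B\leq\A^{2^m}$, and Lemma \ref{lem:replace} shows that
\[
N=\{\pair uv:\com_n(u,v)\in\Delta\}
\]
is a congruence of $\B$. As a set of $(m+1)$-cubes, $N$ is therefore closed under duplicating, swapping, and gluing in direction $m$. It inherits these closures in the directions $i\in m$ from $\Delta$. So $N$ is an $(m+1)$-dimensional congruence of $\A$.

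Clearly $\cube_i(a,b)\in N$ when $i\in m$ and $a\mathrel{\theta_i}b$. Next, consider the $n$-cubes over $A$ that become members of $\Delta$ when each label is regarded as a constant $m$-cube. They form an $n$-dimensional congruence containing the generators of $\Delta(\theta_m,\dots,\theta_{m+n-1})$. By Lemma \ref{lem:replace} they include $\com_n(a,b)$ whenever $a\mathrel\beta b$, and this says that $\cube_m(a,b)\in N$. Hence $\Delta(\theta_0,\dots,\theta_{m-1},\beta)\subseteq N$.

If $\pair ab\in[\theta_0,\dots,\theta_{m-1},\beta]_H$, then Lemma \ref{lem:replace} gives $\com_{m+1}(a,b)\in N$. This means that $\com_{m+n}(a,b)\in\Delta$, and so $\pair ab\in[\theta_0,\dots,\theta_{m+n-1}]_H$.
\end{proof}

\begin{cor}[Moorhead]
If $\theta$ is a congruence of a Taylor algebra, $m\geq1$, and $n\geq2$, then
\[
[\underbrace{\theta,\dots,\theta}_m,\theta^{[n]}]_{TC}\leq\theta^{[m+n]}.
\]
\end{cor}

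\begin{proof}
The left side lies below $[\theta,\dots,\theta,\theta^{[n]}]_H$. By Theorem \ref{thm:HTC}, $\theta^{[n]}$ and $\theta^{[m+n]}$ equal the corresponding hypercommutators, so Theorem \ref{thm:HHC8} applies.
\end{proof}

\end{document}
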